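\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\wA}{\widehat A}
\newcommand{\oA}{\overline A}
\newcommand{\tW}{\widetilde W}
\newcommand{\bd}{\overleftarrow{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{On drift estimation in high dimensional diffusion models:\\
detailed balance in place of sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the estimation of the interaction matrix of a $d$-dimensional
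diffusion, the time-averaged Jacobian of its drift, from one path of length $T\ll d$.
The drift is an arbitrary function whose components have bounded gradients. It need not
be sparse, linear or parametric, and no mixing is assumed. We show that the minimax
error in maximum norm is of order $(\log d/T)^{1/3}+\sqrt s$, where $s$ bounds the
entropy production per coordinate. The rate is attained by a rescaled realised
covariance, which estimates each entry from two coordinates alone. Thus every reversible
system in this class is learnable in time $O(\log d)$, while for irreversible systems a
single entry can require time of order $\sqrt d$. We also obtain oracle inequalities,
confidence intervals, bounds out of equilibrium, nonparametric recovery of pair
interactions, and nearly parametric rates for smooth potentials.
\end{abstract}

\section{Introduction}

Drift estimation for diffusions of fixed dimension is a mature subject \cite{K04}. In
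networks of banks, spins or particles, however, the number of components may far exceed
the length of the record. The basic question in such applications is which components
act on which, and how strongly.

We consider this question for the $d$-dimensional model
\begin{equation}\label{model}
dX_t=b(X_t)\,dt+dW_t,\qquad 0\le t\le T,
\end{equation}
where $W$ is a standard Brownian motion. The influence of component $j$ on component $i$
is $A_{ij}(x):=-\partial_jb_i(x)$. Our main target is the \emph{interaction matrix}
\[
\oA:=\frac1T\int_0^TA(X_t)\,dt .
\]
In the Ornstein--Uhlenbeck model $b(x)=-A_0x$ it equals $A_0$.

High dimensional theory for \eqref{model} has been built on structural assumptions.
Sparse ergodic Ornstein--Uhlenbeck models were studied in \cite{BIM10,GM19}. Cio\l ek,
Marushkevych and Podolskij \cite{CMP20}, whose paper is our starting point, proved oracle
inequalities for the Lasso and Dantzig estimators when $A_0$ has $s_0\ge d$ non-zero
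entries and $T$ is at least of order $s_0\log d$. Later work established sharp minimax
rates \cite{DS24} and treated sparse parametric nonlinear drifts \cite{CMP25}, discrete
sampling \cite{APP25} and non-ergodic low rank drifts \cite{MPP26}. All these methods need
a low dimensional description of the drift and observation of every coordinate.

Our goal is to determine what can be learned when no such description exists. The answer
is governed by the irreversibility of the process. Suppose only that the gradients
$\nabla b_i$ are bounded, and let $s\le 1$ bound the local entropy production defined in
\eqref{sigma}. Our main result (Theorems \ref{main} and \ref{minimax}) is that, for
$T^3\le d\le e^{T/8}$,
\begin{equation}\label{headline}
\inf_{\wA}\ \sup\ \E\|\wA-\oA\|_\infty\ \asymp\ \Big(\frac{\log d}T\Big)^{1/3}+\sqrt s .
\end{equation}
The upper bound holds in every dimension and is attained by a rescaled realised
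covariance. This has the following consequences.
\begin{itemize}
\item For a gradient drift in equilibrium, $s=0$. Time $O(\log d)$ then suffices however
dense the network is and however slowly the process mixes. The estimate of $\oA_{ij}$
uses only $X^i$ and $X^j$, so all other coordinates may be hidden.
\item For a gradient drift started at relative entropy $O(d)$ from equilibrium, the same
rate holds outside a small fraction of the coordinates.
\item The interaction law between two particles can be recovered nonparametrically from
their two paths. For smooth potentials the rate for $\oA$ improves to $T^{-1/2+\ep}$.
\item Without reversibility, a single entry of a fully observed, well conditioned
Ornstein--Uhlenbeck drift cannot be estimated consistently when $T=o(\sqrt d)$.
\end{itemize}
These results complement those on the Lasso, which has a faster rate when it applies and
which covers sparse drifts that are strongly irreversible.

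Several earlier ideas are related to ours. For symmetric linear networks it is known that
correlations of the observed nodes reveal their couplings \cite{CWS22,TDJ21}. The relation
between the short-time curvature of the mean squared displacement and entropy production
is known in physics as the variance sum rule \cite{DT24}. At the level of expectations,
it is the identity behind our estimator. Learning from short time windows without mixing
was developed for Glauber dynamics on sparse graphs in \cite{BGS18,SWMM26,TD26}. Our
main tool is the forward--backward martingale decomposition of Lyons and Zheng
\cite{LZ88}, together with F\"ollmer's time reversal formula \cite{F86}. We use them to
turn the sum rule into a statement about a single path, so that no ergodic theorem is
needed. To our knowledge, neither dimension-free bounds for dense nonlinear drifts nor
the characterisation \eqref{headline} were available before.

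Section \ref{sec2} introduces the model and the estimators. Section \ref{sec3} contains
the concentration bounds, and Section \ref{sec4} the error bounds and oracle
inequalities. Optimality is the subject of Section \ref{sec5}. The longer proofs are
given in Section \ref{sec6}.

\section{The model, notation and main definitions}\label{sec2}

\subsection{Notation}
For a vector, matrix or tensor, $\|\cdot\|_2$ is the Euclidean norm of its entries,
$\|\cdot\|_\infty$ their largest modulus and $\|\cdot\|_0$ the number of non-zero entries.
The operator norm is $\|\cdot\|_\op$. For processes we put
$\langle U,V\rangle_{L^2}:=T^{-1}\int_0^TU_tV_t\,dt$, with norm $\|\cdot\|_{L^2}$. For
random variables we put $\|Z\|_{(p)}:=(\E\|Z\|_2^p)^{1/p}$. Relative entropy is denoted by
$H(\cdot|\cdot)$, and $\LL:=\frac12\Delta+b\cdot\nabla$ is the generator of $X$. Inside
time integrals we often omit the argument $X_t$. Unless stated otherwise, $c$ and $C$ are
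positive universal constants which may change from line to line.

\subsection{The setting and time reversal}
Throughout the paper we assume the following.

\medskip\noindent
(L) The drift is of class $C^2$, and $\|\nabla b_i(x)\|_2\le R$ for all $i$ and $x$. The
variable $X_0$ is independent of $W$, and its law has finite relative entropy with
respect to the standard Gaussian law.

\medskip\noindent
For linear drifts, (L) bounds the Euclidean norms of the rows of $A_0$. The size of the
entropy in (L) plays no role. Its finiteness implies that the law of $X$ has finite
relative entropy with respect to a reversible Ornstein--Uhlenbeck process. We may
therefore apply the following result of \cite{F86}, in the form proved in \cite{CCGL23}.

\begin{theo}[time reversal formula]\label{rev}
Under {\rm(L)}, $X_t$ has a density $p_t$, and the current velocity
$\nu:=b-\frac12\nabla\log p_t$ satisfies $\E\int_0^T\|\nu(t,X_t)\|_2^2\,dt<\infty$. The
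process $(X_{T-t})_{t\le T}$ is a diffusion with identity diffusion matrix and drift
$b-2\nu(T-t,\cdot)$.
\end{theo}

In other words, if $\tW_t:=X_t-X_0+\int_0^t(b-2\nu)\,ds$, then $(\tW_{T-t}-\tW_T)_{t\le T}$
is a Brownian motion in the filtration of the reversed process. We write
$\int U\,\bd\tW$ for the backward It\^o integral, in which $U$ is evaluated at right
endpoints. If $U_t$ is a function of $(X_s)_{s\ge t}$, this integral is a local martingale
in reversed time. We call it a \emph{backward martingale}.

The rate of entropy production of $X$ is $2\,\E\|\nu\|_2^2$. We define the \emph{local
entropy production} of coordinate $i$ as the random variable
\begin{equation}\label{sigma}
\sigma_i:=\|\nu_i\|_{L^2}^2+R^{-2}\|\nu\cdot\nabla b_i\|_{L^2}^2,
\qquad\text{and put}\quad\sigma_{ij}:=\sigma_i+\sigma_j .
\end{equation}
It involves only two directions of $\nu$: that of coordinate $i$, and that in which the
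force on $i$ varies. It vanishes under the condition of detailed balance:

\medskip\noindent
(E) $b=-\nabla V$, and $X_0$ has the probability density $\pi\propto e^{-2V}$.

\medskip\noindent
Condition (E) allows non-convex potentials and arbitrarily small spectral gaps.

\subsection{The estimators}
Let $T=nh$, $t_k=kh$, $I_k=[t_{k-1},t_k]$ and $\Delta_kU=U_{t_k}-U_{t_{k-1}}$. Our basic
estimator is
\begin{equation}\label{est}
\wA:=\frac2h\Big(\id-\frac1T\sum_{k=1}^n\Delta_kX\,\Delta_kX^\top\Big).
\end{equation}
It uses discrete observations only. For nonlinear drifts we also want to know how
$A_{ij}$ depends on the state, so we allow weights. Let $f,g\in C^4(\R)$ satisfy
\[
|f'|,|g'|\le1,\qquad |f''|^2,|g''|^2,|f'''|,|g'''|\le K .
\]
We call $(i,j,f,g)$ \emph{admissible} if $i\ne j$, or if $f$ and $g$ are both the
identity. For admissible $(i,j,f,g)$ we define
\begin{align*}
\wA_{ij}(f,g)&:=\frac2h\Big(1_{\{i=j\}}-\frac1T\sum_{k=1}^n\Delta_kf(X^i)\,\Delta_kg(X^j)\Big),\\
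\oA_{ij}(f,g)&:=\frac1T\int_0^Tf'(X^i_t)\,g'(X^j_t)\,A_{ij}(X_t)\,dt .
\end{align*}
Identity weights give $\wA_{ij}$ and $\oA_{ij}$, with $K=0$. Finally, we write
\[
df(X^i)=\beta^f\,dt+dM^f,\qquad \beta^f:=f'(X^i)\,b_i(X)+\tfrac12f''(X^i),\qquad
dM^f:=f'(X^i)\,dW^i,
\]
and define $\beta^g$ and $M^g$ in the same way from $g$ and $j$. The leading error term
will be
\[
\xi_{ij}:=\frac2h\Big(1_{\{i=j\}}-\frac1T\sum_{k=1}^n\Delta_kM^f\,\Delta_kM^g\Big).
\]

\section{Concentration bounds for the stochastic terms}\label{sec3}

\subsection{Forward and backward martingales}
The first two identities below are the Lyons--Zheng decomposition. The third is an
integration by parts formula along the path, which takes the place of the ergodic theorem.

\begin{lem}\label{ident}
For $\varphi,\psi\in C^2(\R^d)$ and $I=[s,t]\subset[0,T]$,
\begin{align}
\psi(X_t)-\psi(X_s)&=\int_I(2\nu\cdot\nabla\psi-\LL\psi)\,du+\int_I\nabla\psi\cdot\bd\tW,\label{back}\\
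\psi(X_t)-\psi(X_s)&=\int_I\nu\cdot\nabla\psi\,du+\frac12\int_I\nabla\psi\cdot(dW+\bd\tW),\label{LZ}\\
2\int_I\varphi\,\LL\psi\,du&=\int_I(2\varphi\,\nu\cdot\nabla\psi-\nabla\varphi\cdot\nabla\psi)\,du
+\int_I\varphi\,\nabla\psi\cdot(\bd\tW-dW).\label{IBP}
\end{align}
\end{lem}

\begin{proof}
Identity \eqref{back} is It\^o's formula for the reversed process. Averaging it with the
forward formula gives \eqref{LZ}. The right-endpoint and left-endpoint Riemann sums of
$\int_I\varphi(X)\,d\psi(X)$ differ in the limit by the covariation
$\int_I\nabla\varphi\cdot\nabla\psi\,du$. Computing the first limit with \eqref{back} and
the second with the forward formula gives \eqref{IBP}.
\end{proof}

We will use the exponential inequality
\begin{equation}\label{expo}
\P\big(N_T>\tfrac a2\langle N\rangle_T+\tfrac za\big)\le e^{-z},\qquad a,z>0,
\end{equation}
which holds for continuous local martingales starting at zero, in either direction of
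time. Let $\osc_kU:=\sup_{s,t\in I_k}|U_t-U_s|$.

\begin{lem}\label{basic}
Let $z>0$. Each of the following holds with probability at least $1-2e^{-z}$.
\begin{itemize}
\item[(i)] For a given index $i$ and interval $I$, we have
$\int_Ib_i^2\,dt\le R|I|+2\int_I\nu_i^2\,dt+4z$.
\item[(ii)] For a given $\psi\in C^2(\R^d)$ with $\|\nabla\psi\|_2\le1$,
\[
\frac1n\sum_{k=1}^n(\osc_k\psi(X))^2\le C\Big(h+h^2\frac zT+h^2\|\nu\cdot\nabla\psi\|^2_{L^2}\Big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $e=\int_Ib_i^2\,dt$ and apply \eqref{IBP} with $\varphi=b_i$ and $\psi=x_i$. Both
martingales have quadratic variation $e$, so by \eqref{expo} with $a=1/2$ each
contributes at most $e/4+2z$. Since $2b_i\nu_i\le b_i^2/2+2\nu_i^2$, we obtain
$2e\le R|I|+e+2\int_I\nu_i^2\,dt+4z$.

(ii) Let $N$ be a continuous martingale with $d\langle N\rangle_t\le dt$. Conditionally on
the past at $t_{k-1}$, the event $\{\osc_kN>u\}$ has probability at most $2e^{-u^2/(8h)}$.
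Hence $\exp((\osc_kN)^2/(24h))$ has conditional mean at most $2$, and
$\sum_k(\osc_kN)^2\le24h(n+z)$ with probability at least $1-e^{-z}$. Apply this to the two
martingales in \eqref{LZ}, each in its own direction of time. The drift term is bounded
by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decomposition of the error and final estimates}
Let $\Pi$ be the orthogonal projection in $L^2([0,T])$ onto the functions which are
constant on each $I_k$. The next proposition is the key step. Its right-hand side contains
no negative power of $h$ and no sum over coordinates.

\begin{prop}\label{decomp}
Let $(i,j,f,g)$ be admissible and put $D:=\|\beta^f\|_{L^2}+\|\beta^g\|_{L^2}$. Then
\[
|\wA_{ij}(f,g)-\oA_{ij}(f,g)-\xi_{ij}|\le
2\|\beta^f-\Pi\beta^f\|_{L^2}\|\beta^g-\Pi\beta^g\|_{L^2}+6D\sqrt{\sigma_{ij}}
+\frac1T\sum_{r=1}^6|N_r|,
\]
where each $N_r$ is the terminal value of a forward or backward continuous local
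martingale with quadratic variation at most $4TD^2$.
\end{prop}

\begin{proof}
For $t\in I_k$ put
\[
B^f_t:=\int_{t_{k-1}}^t\beta^f_s\,ds,\qquad Y^f_t:=\int_t^{t_k}\beta^f_s\,ds,\qquad
S^f_k:=\int_{I_k}\beta^f_s\,ds,
\]
and similarly for $g$. Then $B^f$ is adapted, $Y^f$ is adapted in reversed time, and both
have $L^2$-norm at most $h\|\beta^f\|_{L^2}$. We have
\begin{equation}\label{prod}
\Delta_kf(X^i)\,\Delta_kg(X^j)-\Delta_kM^f\Delta_kM^g=S^f_kS^g_k+S^f_k\Delta_kM^g+S^g_k\Delta_kM^f .
\end{equation}
Moreover $S^f_k\Delta_kM^g=\int_{I_k}B^fdM^g+\int_{I_k}Y^fdM^g$. Here the integrands have
finite variation, so both integrals are defined pathwise, and the first is also an It\^o
integral. For the second, \eqref{back} gives
\[
dM^g=g'\,\bd\tW^j-2\beta^g\,dt+2g'\nu_j\,dt,
\]
and therefore
\[
S^f_k\Delta_kM^g=\int_{I_k}B^fg'\,dW^j+\int_{I_k}Y^fg'\,\bd\tW^j
-2\int_{I_k}Y^f\beta^g\,dt+2\int_{I_k}Y^fg'\nu_j\,dt .
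\]
Add the same identity with $(f,i)$ and $(g,j)$ interchanged, and note that
$\int_{I_k}(Y^f\beta^g+Y^g\beta^f)\,dt=S^f_kS^g_k$. The term $S^f_kS^g_k$ in \eqref{prod}
thus changes sign. Since $\sum_kS^f_kS^g_k=Th\langle\Pi\beta^f,\Pi\beta^g\rangle_{L^2}$, we get
\[
\wA_{ij}(f,g)-\xi_{ij}=2\langle\Pi\beta^f,\Pi\beta^g\rangle_{L^2}
-\frac4h\big(\langle Y^f,g'\nu_j\rangle_{L^2}+\langle Y^g,f'\nu_i\rangle_{L^2}\big)
+\frac1T\sum_{r=1}^4N_r .
\]
Next, apply \eqref{IBP} with $\varphi=f'(x_i)b_i+\frac12f''(x_i)$ and $\psi=g(x_j)$.
Admissibility gives $\nabla\varphi\cdot\nabla\psi=-f'g'A_{ij}$, so that
\[
2\langle\beta^f,\beta^g\rangle_{L^2}=\oA_{ij}(f,g)+2\langle\beta^f,g'\nu_j\rangle_{L^2}+\frac{N_5+N_6}T .
\]
The claim follows from the two displays, the orthogonality of $\Pi$ and the
Cauchy--Schwarz inequality.
\end{proof}

It remains to control the first term of this bound.

\begin{prop}\label{discr}
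Let $h(R+K)\le1$ and $z\ge1$. With probability at least $1-Ce^{-z}$,
\[
\|\beta^f-\Pi\beta^f\|_{L^2}^2\le C\Big(h\big(R^2+K^2+KR(z+\log n)\big)+\frac zT+\sigma_i\Big).
\]
\end{prop}
\begin{proof} See Section \ref{sec6.1}.\end{proof}

\section{Oracle inequalities and error bounds}\label{sec4}

\subsection{Properties of the realised covariance estimator}
We can now state the general error bound. It holds for every drift and every initial law
allowed by (L), and the dimension does not appear in it.

\begin{theo}\label{main}
Assume {\rm(L)}. Let $(i,j,f,g)$ be admissible, $h(R+K)\le1$ and $z\ge1$. With probability
at least $1-Ce^{-z}$ we have $|\xi_{ij}|\le C(\sqrt{z/(Th)}+z/T)$ and
\begin{multline*}
|\wA_{ij}(f,g)-\oA_{ij}(f,g)-\xi_{ij}|\\
\le C\bigg(\sqrt{(R+K)\Big(\frac zT+\sigma_{ij}\Big)}+\frac zT+\sigma_{ij}
+h\big(R^2+K^2+KR(z+\log n)\big)\bigg).
\end{multline*}
\end{theo}

\begin{proof}
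By admissibility, the variables $\Delta_kM^f\Delta_kM^g-h1_{\{i=j\}}$ are martingale
differences. They are conditionally sub-exponential with parameter $Ch$, because both
factors are conditionally sub-Gaussian with variance parameter $h$. Bernstein's
inequality bounds their sum by $Ch(\sqrt{nz}+z)$, which proves the first claim.

By Lemma \ref{basic}(i), $D^2\le C(R+K+\sigma_{ij}+z/T)$. We apply \eqref{expo} to
$\pm N_r$ with $a=1\wedge\sqrt{z/((R+K)T)}$ and obtain
\[
\frac{|N_r|}T\le2aD^2+\frac z{aT}\le C\Big(\sqrt{(R+K)z/T}+\frac zT+\sigma_{ij}\Big).
\]
The second claim now follows from Propositions \ref{decomp} and \ref{discr}.
\end{proof}

Fix $\delta\in(0,1)$. With a sufficiently large constant $C$, we choose
\begin{equation}\label{tuning}
z:=\log(Cd^2/\delta),\qquad n:=\lceil(RT)^{4/3}z^{-1/3}\rceil,\qquad
\lambda:=C\,(R^2z/T)^{1/3}.
\end{equation}
The thresholded estimator $\wA^{\rm th}$ has entries $\wA_{ij}1_{\{|\wA_{ij}|>2\lambda\}}$.

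\begin{cor}\label{cormax}
Assume {\rm(L)}, \eqref{tuning} and $RT\ge z$. With probability at least $1-\delta$,
\begin{equation}\label{maxbound}
|\wA_{ij}-\oA_{ij}|\le\lambda+C\big(\sqrt{R\sigma_{ij}}+\sigma_{ij}\big)\qquad\text{for all }i,j .
\end{equation}
If {\rm(E)} holds, then on the same event $\|\wA-\oA\|_\infty\le\lambda$ and
\[
\|\wA^{\rm th}-\oA\|_2^2\le9\inf_{B\in\R^{d\times d}}\big\{\|B-\oA\|_2^2+\lambda^2\|B\|_0\big\}.
\]
In addition, $\wA^{\rm th}$ vanishes wherever $\oA$ does, and it has the correct sign
wherever $|\oA_{ij}|>3\lambda$.
\end{cor}

\begin{proof}
We have $Rh\asymp(z/(RT))^{1/3}$ and $Rh\le1$. Hence \eqref{maxbound} follows from
Theorem \ref{main} with $K=0$ and a union bound. Under (E) all $\sigma_i$ vanish. The
bound $\|\wA-\oA\|_\infty\le\lambda$ gives the statements on the support, as well as
$|\wA^{\rm th}_{ij}-\oA_{ij}|\le3(|\oA_{ij}|\wedge\lambda)$. The infimum above equals
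$\sum_{i,j}\oA_{ij}^2\wedge\lambda^2$.
\end{proof}

Unlike the oracle inequalities of \cite{CMP20}, this one needs no restricted eigenvalue
property, and its condition on $T$ involves neither the sparsity nor the spectral gap.
A smaller step $h$ yields confidence intervals without any nuisance parameter.

\begin{cor}
Assume {\rm(L)} and {\rm(E)} with $R$ fixed, and let $i\ne j$. If $T\to\infty$ and
$Th^3\to0$, then $\sqrt{Th}\,(\wA_{ij}-\oA_{ij})$ converges in law to $\mathcal N(0,4)$.
The dimension and the potential may vary arbitrarily with $T$.
\end{cor}

\begin{proof}
The variable $\sqrt{Th}\,\xi_{ij}$ is $-2n^{-1/2}$ times a sum of $n$ independent products
of two independent standard normal variables. By Theorem \ref{main}, the remainder is
$O_\P(\sqrt h+\sqrt{Th^3})$.
\end{proof}

A system which mixes slowly will often be observed out of equilibrium. The next result
covers this case, since a gradient system can dissipate only the entropy that it starts with.

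\begin{cor}\label{noneq}
In the setting of Corollary \ref{cormax}, let $b=-\nabla V$ with
$\|\nabla^2V\|_\op\le R$. Suppose that $\pi\propto e^{-2V}$ is a probability density and
that $H(p_0|\pi)\le\kappa d$. Fix $\eta\in(0,1)$ and put $s:=\kappa/(\eta\delta T)$. With
probability at least $1-2\delta$, there is a set $S$ of at least $(1-\eta)d$ coordinates
such that
\[
\max_{i,j\in S}|\wA_{ij}-\oA_{ij}|\le\lambda+C(\sqrt{Rs}+s).
\]
\end{cor}

\begin{proof}
Compute the relative entropy of the law of $X$ with respect to the stationary law in both
directions of time. The stationary law is reversible, so Theorem \ref{rev} and Girsanov's
formula give
\[
H(p_0|\pi)=H(p_T|\pi)+2\,\E\int_0^T\|\nu\|_2^2\,dt .
\]
Since $\sum_i\sigma_i\le2T^{-1}\int_0^T\|\nu\|_2^2\,dt$, we get $\E\sum_i\sigma_i\le\kappa d/T$.
With probability at least $1-\delta$ we therefore have $\sum_i\sigma_i\le\eta ds$. Take
$S=\{i:\sigma_i\le s\}$ in \eqref{maxbound}.
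\end{proof}

For example, $\kappa$ is independent of $d$ if $X_0$ is standard Gaussian and
$c\|x\|_2^2-Cd\le V(x)\le C(\|x\|_2^2+d)$.

In the linear case no coordinate has to be discarded. Let $A_0$ be symmetric and positive
semidefinite, possibly singular as in \cite{MPP26}, and start the process from zero at
time $-1$. Along an eigenvector with eigenvalue $a$, and with $u=t+1$, the variance of
$\nu(t,X_t)$ is $\frac a2e^{-2au}/(e^{2au}-1)\le1/(4u)$. Hence
$\E\sigma_i\le\log(1+T)/(2T)$. As $\sigma_i$ is a non-negative Gaussian quadratic form,
we get $\max_i\sigma_i\le Cz\log(1+T)/T$ with probability at least $1-\delta$.

We finally turn to pair interactions. Suppose that $i\ne j$ and
$A_{ij}(x)=a(x_i,x_j)$, where $a$ is $\Lambda$-Lipschitz for the maximum norm. If
$V=\sum_kU_k(x_k)+\sum_{k<l}V_{kl}(x_k,x_l)$, then $a=\partial_1\partial_2V_{ij}$, which
determines $V_{ij}$ up to one-body terms. Fix $y\in\R^2$ and a smooth function
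$\chi:\R\to[0,1]$ supported in $[-1,1]$. Choose
\[
f'=\chi\Big(\frac{\cdot-y_1}\rho\Big),\qquad g'=\chi\Big(\frac{\cdot-y_2}\rho\Big),\qquad
\widehat\mu:=\langle f'(X^i),g'(X^j)\rangle_{L^2}.
\]
The occupation frequency $\widehat\mu$ is observed.

\begin{cor}\label{pair}
Assume {\rm(L)} and {\rm(E)}. Let $\rho=T^{-1/13}$, $n=\lceil T^{20/13}\rceil$ and $z\ge1$.
There is $C_1=C_1(R,\chi)$ such that for $T\ge C_1$, with probability at least $1-Ce^{-z}$,
\[
\Big|\frac{\wA_{ij}(f,g)}{\widehat\mu}-a(y)\Big|\le
\Big(\Lambda+C_1z\,\frac{\rho^2}{\widehat\mu}\Big)T^{-1/13}
\qquad\text{whenever }\widehat\mu>0 .
\]
\end{cor}

\begin{proof}
We have $|\oA_{ij}(f,g)-\widehat\mu\,a(y)|\le\Lambda\rho\widehat\mu$. With
$K\asymp\rho^{-2}$ and $h\asymp\rho^7$, Theorem \ref{main} bounds
$|\wA_{ij}(f,g)-\oA_{ij}(f,g)|$ by $C_1z\rho^3$.
\end{proof}

Two particles thus reveal their direct interaction in the region that they visit, however
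many unobserved particles act on them. We do not claim that the exponent $1/13$ is optimal.

\subsection{Nearly parametric rates for smooth potentials}
The exponent $1/3$ can be improved under additional smoothness. For $m\ge1$, consider the
following condition.

\medskip\noindent
(S$_m$) The drift is smooth, with bounded derivatives of every order $l\ge1$. For
$1\le l\le m$, all $x$ and all unit vectors $v$, we have $\|\nabla^l(v\cdot b)(x)\|_2\le R$.

\medskip\noindent
This condition allows dense interactions. Let $V(x)=\sum_kU_k(x_k)+\frac12x^\top Jx$ with
$J$ symmetric, where each derivative of $U_k$ of order at least two is bounded uniformly
in $k$. Then (S$_m$) holds for every $m$, with $R$ depending only on $\|J\|_\op$ and the
bounds on the derivatives up to order $m+1$. This covers symmetric Ornstein--Uhlenbeck
drifts of bounded norm. It also covers soft-spin Sherrington--Kirkpatrick models with such
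single-site potentials, at every fixed temperature.

We reduce the bias by Richardson extrapolation. With
$c_l:=(-1)^{l+1}\binom ml$, define
\[
Z_t:=\sum_{l=1}^m\frac{c_l}{lh}\big(X_t-X_{(t-lh)\vee0}\big),\qquad
\widetilde A_{ij}:=-\frac2T\int_0^TZ^j_t\,dX^i_t .
\]

\begin{theo}\label{smooth}
Assume {\rm(L)}, {\rm(E)}, {\rm(S$_m$)} and $T\ge m$. Let $p=2\vee\log(d^2/\delta)$ and
$h=p^{-1}T^{-1/(m+1)}$. There is $C_2=C_2(m,R)$ such that, with probability at least $1-\delta$,
\[
\|\widetilde A-\oA\|_\infty\le C_2\,p^{3/2}\,T^{-m/(2m+2)} .
\]
\end{theo}
\begin{proof} See Section \ref{sec6.2}.\end{proof}

The oracle inequality of Corollary \ref{cormax} carries over to $\widetilde A$, with
$\lambda$ replaced by this bound. The exponent tends to $1/2$ as $m\to\infty$. We do not
claim that it is optimal for fixed $m$.

\section{Minimax optimality}\label{sec5}

Let $\mathcal P_d(s)$ be the class of models which satisfy (L) with $R=4$ and
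$\E\max_i\sigma_i\le s$. In the next theorem the infima run over all estimators based on
the continuous record of \emph{all} $d$ coordinates.

\begin{theo}\label{minimax}
There are universal constants $c,C,T_0>0$ such that the following holds for all $s\in[0,1]$.
\begin{itemize}
\item[(i)] If $T\ge T_0$ and $T^3\le d\le e^{T/8}$, then
\[
c\bigg(\Big(\frac{\log d}T\Big)^{1/3}+\sqrt s\bigg)\le
\inf_{\check A}\sup_{\mathcal P_d(s)}\E\|\check A-\oA\|_\infty
\le C\bigg(\Big(\frac{\log d}T\Big)^{1/3}+\sqrt s\bigg).
\]
\item[(ii)] If $T\ge1$ and $d\ge CT^2$, then
$\inf_{\check a}\sup_{\mathcal P_d(s)}\E|\check a-\oA_{12}|\ge c\sqrt s$.
\end{itemize}
Both lower bounds hold already over the stationary Ornstein--Uhlenbeck models in
$\mathcal P_d(s)$ with diagonalisable $A_0$ and spectrum in $[1,\infty)$. In {\rm(ii)} one
may further require that $\|A_0\|_\op\le4$ and that the spectrum lies in $\{1,3\}$.
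\end{theo}
\begin{proof} See Section \ref{sec6.3}.\end{proof}

The hard instances satisfy the ergodicity assumption (H) of \cite{CMP20} with spectral gap
one. In the range of (i), therefore, nothing is gained in the minimax sense by assuming
linearity or fast mixing, or by observing the other coordinates. Uniformly consistent
estimation is possible there exactly when $\log d=o(T)$ and $s\to0$.

\section{Proofs}\label{sec6}

\subsection{Proof of Proposition \ref{discr}}\label{sec6.1}
Compare $\beta^f$ on $I_k$ with the constant $\beta^f_{t_{k-1}}$. For $t\in I_k$,
\[
|\beta^f_t-\beta^f_{t_{k-1}}|\le\osc_kb_i(X)+\tfrac K2\osc_kX^i+|b_i(X_t)|\,\osc_kf'(X^i).
\]
We apply Lemma \ref{basic}(ii) to $\psi=b_i/R$ and to $\psi=x_i$. As $h(R+K)\le1$, the
first two terms contribute at most $C(h(R^2+K^2)+z/T+\sigma_i)$ to the squared
$L^2$-norm. The third term contributes at most a constant times
\[
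Q:=\frac1T\sum_{k=1}^n\big(4\wedge K(\osc_kX^i)^2\big)\,e_k,\qquad e_k:=\int_{I_k}b_i^2\,dt .
\]
Put $\ell:=z+\log n$ and $v_k:=\int_{I_k}\nu_i^2\,dt$. By Lemma \ref{basic}(i) and a union
bound, with probability at least $1-4e^{-z}$ we have
\[
e_k\le5\ell+2v_k\qquad\text{and}\qquad(\osc_kW^i)^2\le8h\ell\qquad\text{for all }k .
\]
If $v_k\le\ell$, then $(\osc_kX^i)^2\le2(\osc_kW^i)^2+2he_k\le30h\ell$. If $v_k>\ell$, then
$e_k\le7v_k$. Consequently,
\[
Q\le(4\wedge30Kh\ell)\,\|b_i\|_{L^2}^2+28\sigma_i .
\]
Lemma \ref{basic}(i) with $I=[0,T]$ now gives $Q\le30KRh\ell+C(\sigma_i+z/T)$. \qed

\subsection{Proof of Theorem \ref{smooth}}\label{sec6.2}
In this subsection and in Lemma \ref{semigroup}, constants may depend on $m$ and $R$. We
use the standard inequalities
\begin{equation}\label{BDG}
\Big\|\int_0^tU\,dW\Big\|_{(p)}^2\le p\int_0^t\|U_s\|_{(p)}^2\,ds,\qquad
\Big\|\sum_kD_k\Big\|_{(p)}^2\le p\sum_k\|D_k\|_{(p)}^2,\qquad p\ge2 .
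\end{equation}
The first holds for matrix-valued integrands and follows from It\^o's formula. The second
holds for real martingale differences \cite{R09}. Since $\nu=0$, identity \eqref{LZ} and
stationarity give
\begin{equation}\label{incr}
\|\Phi(X_t)-\Phi(X_0)\|_{(p)}\le\sqrt{pt}\,\|\nabla\Phi(X_0)\|_{(p)}
\end{equation}
for every smooth vector-valued $\Phi$ with bounded gradient. In particular,
$\|Z^j_t\|_{(p)}\le C\sqrt{p/h}$. From $\int_0^1b_j\,dt=(\tW^j_1-W^j_1)/2$ and \eqref{incr}
we also get $\|b_j(X_0)\|_{(2p)}\le C\sqrt p$.

Let $w:=\sum_{l}c_l(lh)^{-1}1_{[0,lh]}$, so that $Z_t=\int_0^tw(t-s)\,dX_s$. Put
$Y_s:=\int_s^Tw(t-s)\,b_i(X_t)\,dt$. This process has finite variation, is adapted in
reversed time and satisfies $\|Y_s\|_{(2p)}\le C\sqrt p$. Integration by parts gives
\[
\int_0^TZ^jb_i\,dt=\int_0^TY\,dX^j=\int_0^TY\,\bd\tW^j-\int_0^TYb_j\,ds .
\]
Combining this with \eqref{IBP} for $\varphi=b_i$ and $\psi=x_j$, we find
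\begin{multline*}
T(\widetilde A_{ij}-\oA_{ij})=-2\int_0^TZ^jdW^i-2\int_0^TY\,\bd\tW^j
+\int_0^Tb_i\,(\bd\tW^j-dW^j)\\
+2\int_0^T\big(Y_s-b_i(X_s)\big)b_j(X_s)\,ds .
\end{multline*}
By \eqref{BDG}, the stochastic integrals have $\|\cdot\|_{(p)}$-norm at most $Cp\sqrt{T/h}$.

In the last integral, the range $s>T-mh$ contributes at most $Cph$. Let $P_t$ be the
transition semigroup and $(\mathcal F_t)$ the filtration of $X$. For $s\le T-mh$ put
$\eta_s:=Y_s-\E[Y_s|\mathcal F_s]$. The choice of the coefficients $c_l$ gives
\[
Y_s-b_i(X_s)=r(X_s)+\eta_s,\qquad r:=-\frac1h\int_0^h(1-P_t)^mb_i\,dt .
\]
By Lemma \ref{semigroup} and H\"older's inequality, $r$ contributes at most
$CT\sqrt p\,(ph)^{m/2}$.

The variable $\eta_sb_j(X_s)$ is centred given $\mathcal F_s$, is
$\mathcal F_{s+mh}$-measurable and has norm at most $Cp$. Cut $[0,T-mh]$ into blocks of
length $mh$. The integrals over the even blocks are martingale differences, and so are
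those over the odd blocks. By \eqref{BDG}, $\eta$ contributes at most $Cp^{3/2}\sqrt{Th}$.

With $\tau:=ph=T^{-1/(m+1)}\le1$, these bounds add up to
\[
\|\widetilde A_{ij}-\oA_{ij}\|_{(p)}\le C\Big(\frac{p^{3/2}}{\sqrt{T\tau}}+\sqrt p\,\tau^{m/2}\Big)
\le Cp^{3/2}\,T^{-m/(2m+2)} .
\]
A random variable exceeds $e$ times its $\|\cdot\|_{(p)}$-norm with probability at most
$e^{-p}\le\delta/d^2$. A union bound completes the proof. \qed

\subsection{Proof of Theorem \ref{minimax}}\label{sec6.3}
For the upper bound, choose $n$ as in \eqref{tuning} with $\delta=1/2$. Apply Theorem
\ref{main} at the levels $z+u$, $u\ge0$, take a union bound over $(i,j)$ and integrate
over $u$. The terms involving $\sigma_{ij}$ contribute at most $C(\sqrt s+s)$.

For the lower bounds we hide a second coordinate in a random direction. Let $J$ be a
$2\times2$ matrix whose eigenvalues have positive real parts, and let $(\xi,\zeta)$ be the
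stationary Ornstein--Uhlenbeck process with drift matrix $J$. For orthonormal
$e,u\in\R^d$, let $A(J,e,u)$ act as $J$ in the basis $(e,u)$ of their span and as the
identity on the orthogonal complement. Let $\P_{J,e,u}$ be the corresponding stationary
law.

Denote by $\gamma_a$ the law of the scalar stationary Ornstein--Uhlenbeck process with
rate $a$. Let $\mathbb Q_{J,e}$ be the law under which $e\cdot X$ is distributed as $\xi$,
while the coordinates of $X$ in an orthonormal basis of $e^\perp$ are independent of
$e\cdot X$ and of each other, with law $\gamma_1$. Lemma \ref{hide} shows that, for random
$u$, the mixture of the laws $\P_{J,e,u}$ is close to $\mathbb Q_{J,e}$.

\medskip\noindent\emph{The term $\sqrt s$, and part {\rm(ii)}.} For $0\le\ep\le1/4$ put
\[
J_\ep:=\begin{pmatrix}2+\ep&q\\(1-\ep^2)/q&2-\ep\end{pmatrix},\qquad q:=\sqrt{1+4\ep-\ep^2}.
\]
This matrix has eigenvalues $1$ and $3$, and norm at most $4$. The spectral density of
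$\xi$ is proportional to the squared norm of the first row of
$(\mathrm i\omega+J_\ep)^{-1}$, which is
\[
\frac{\omega^2+(2-\ep)^2+q^2}{(\omega^2+1)(\omega^2+9)}=\frac{\omega^2+5}{(\omega^2+1)(\omega^2+9)} .
\]
Hence $\mathbb Q_{J_\ep,e}$ does not depend on $\ep$.

Let $\Sigma_\ep$ be the stationary covariance of $(\xi,\zeta)$. The current velocity is
given by the matrix $\frac12\Sigma_\ep^{-1}-J_\ep$ on the span of $(e,u)$ and vanishes on
its complement. This matrix is smooth in $\ep$, and it is zero at $\ep=0$ because $J_0$ is
symmetric. Therefore $\E\max_i\sigma_i\le2\,\E\|\nu\|_2^2\le C\ep^2$. For $\ep=c\sqrt s$
all these models belong to $\mathcal P_d(s)$.

Take $e=(e_1+e_2)/\sqrt2$, and let $u$ be uniform on the unit sphere of the last $d-2$
coordinates. Then $A(J_\ep,e,u)_{12}=(1+\ep)/2$. By Girsanov's formula, Lemma \ref{hide}
applies with $\mathcal K=CT$ as soon as $d$ exceeds a large multiple of $T^2$. The
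mixtures for $J_0$ and $J_\ep$ are then within total variation distance $1/4$ of each
other, while their targets differ by $\ep/2$. Le Cam's two-point argument proves (ii), and
with it the term $\sqrt s$ in (i).

\medskip\noindent\emph{The term $(\log d/T)^{1/3}$.} Put
\[
\Omega:=\Big(\frac T{\log d}\Big)^{1/3}\ge2,\qquad\ep:=\frac1{4\Omega^2},\qquad
J:=\id+(\Omega-1)vv^\top,\qquad v:=(\sqrt\ep,\sqrt{1-\ep})^\top .
\]
Let $M=\lfloor d/4\rfloor$ and $e^{(l)}=(e_{2l-1}+e_{2l})/\sqrt2$ for $l\le M$. Let $u$ be
uniform on the unit sphere of the last $N=d-2M$ coordinates.

The matrices $A(J,e^{(l)},u)$ are symmetric, so $\nu=0$. Their rows have norm at most $2$
when $\|u\|_\infty\le1/\Omega$. This condition fails with probability at most
$2Ne^{-N/(2\Omega^2)}$, which is at most $1/8$ for large $T_0$. Among the entries with
indices $(2k-1,2k)$, $k\le M$, only the one with $k=l$ is non-zero. It equals
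$(\Omega-1)\ep/2\ge1/(16\Omega)$. An estimator with error below $1/(32\Omega)$ therefore
identifies $l$.

By Girsanov's formula, the relative entropy of the law of $(\xi,\zeta)$ with respect to
$\gamma_1^{\otimes2}$ is
\[
H(\gamma_\Omega|\gamma_1)=\frac12\Big(\frac1\Omega-1+\log\Omega\Big)+\frac{T(\Omega-1)^2}{4\Omega}
\le T\Omega\le T^{4/3}.
\]
Since $d\ge T^3$, Lemma \ref{hide} applies for large $T_0$.

It remains to compare the laws $\mathbb Q_l:=\mathbb Q_{J,e^{(l)}}$. For any finite set of
times, let $\Gamma_a$ be the covariance matrix under $\gamma_a$. Comparing spectral
densities gives $0\prec\Gamma_\Omega\preceq\Gamma_1$, and $\xi$ has covariance
$(1-\ep)\Gamma_1+\ep\Gamma_\Omega$. Let $\theta_k\in[0,1)$ be the eigenvalues of
$\id-\Gamma_1^{-1/2}\Gamma_\Omega\Gamma_1^{-1/2}$, and put $G(\theta):=-\theta-\log(1-\theta)$.
At these times, the relative entropy of $\xi$ with respect to $\gamma_1$ is
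\[
\frac12\sum_kG(\ep\theta_k)\le\frac{\ep^2}2\sum_kG(\theta_k)\le\ep^2H(\gamma_\Omega|\gamma_1),
\]
where we used $G(\theta)=\sum_{r\ge2}\theta^r/r$. Taking the supremum over the sets of
times, we obtain
\[
H(\mathbb Q_l|\gamma_1^{\otimes d})\le\ep^2T\Omega=\tfrac1{16}\log d .
\]
By Fano's inequality, for large $d$ every rule for identifying $l$ has average error
probability at least $3/4$ under the laws $\mathbb Q_l$. Passing to the mixtures costs at
most $1/8$, and so does discarding the directions with $\|u\|_\infty>1/\Omega$. Hence some
model in $\mathcal P_d(0)$ has $\|\check A-\oA\|_\infty\ge1/(32\Omega)$ with probability at
least $1/2$. \qed

\subsection{Some lemmas}

\begin{lem}\label{semigroup}
Under {\rm(E)} and {\rm(S$_m$)}, we have $\|(1-P_t)^mb_i\|_{L^p(\pi)}\le C(pt)^{m/2}$ for
all $p\ge2$ and $t\le1$.
\end{lem}

\begin{proof}
Let $\Phi$ be smooth, with bounded derivatives of every order $l\ge1$. This class is
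preserved by $P_t$. Put $[\Phi]_k:=\sum_{l=1}^k\|\nabla^l\Phi\|_{L^p(\pi)}$, where tensors
carry the norm $\|\cdot\|_2$.

Let $X^x_t$ be the solution started at $x$. Regard its $l$th derivative as the linear map
$v\mapsto\nabla_x^l(v\cdot X^x_t)$ between Euclidean spaces, and let $n_l(t)$ be the
operator norm of this map. By the chain rule, $\nabla^l_x[\Phi(X^x_t)]$ is a sum over the
partitions of $\{1,\ldots,l\}$. A partition with blocks of sizes $l_1,\ldots,l_r$
contributes the tensor product of the corresponding maps, applied to
$(\nabla^r\Phi)(X_t^x)$. The norm of this term is at most
\[
n_{l_1}(t)\cdots n_{l_r}(t)\,\|(\nabla^r\Phi)(X^x_t)\|_2 .
\]
We first use this with $\Phi=v\cdot b$ in the differentiated form of \eqref{model}.
Condition (S$_m$), Gronwall's lemma and induction on $l$ give
$\|\nabla_xX^x_t-\id\|_\op\le Ct$ and $n_l(t)\le Ct$ for $2\le l\le m$. For general $\Phi$
and $l\le m$ it follows that
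\[
\big\|\nabla_x^l[\Phi(X^x_t)]-(\nabla^l\Phi)(X^x_t)\big\|_2\le Ct\sum_{r=1}^l\|(\nabla^r\Phi)(X^x_t)\|_2 .
\]
Taking expectations and using the invariance of $\pi$, we get
$\|\nabla^lP_t\Phi-P_t\nabla^l\Phi\|_{L^p(\pi)}\le Ct[\Phi]_l$. Applying \eqref{incr} to
$\Phi$ and to $\nabla^l\Phi$ then yields
\[
\|(1-P_t)\Phi\|_{L^p(\pi)}\le\sqrt{pt}\,[\Phi]_1,\qquad
[(1-P_t)\Phi]_k\le C\sqrt{pt}\,[\Phi]_{k+1}\quad(1\le k<m).
\]
Iterate these bounds and use $[b_i]_m\le mR$.
\end{proof}

The last lemma is an instance of the second moment method for mixtures, combined with
Gaussian hypercontractivity. We use the notation of Section \ref{sec6.3}.

\begin{lem}\label{hide}
Let $u$ be uniform on the unit sphere of an $N$-dimensional subspace orthogonal to $e$.
Let $\mathcal K\ge1$ bound the relative entropy of the law of $(\xi,\zeta)$ with respect to
$\gamma_1^{\otimes2}$. There is a universal $c_0>0$ such that, if $\mathcal K^2\le c_0N$,
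the total variation distance between $\E_u\P_{J,e,u}$ and $\mathbb Q_{J,e}$ is at most $1/8$.
\end{lem}

\begin{proof}
Write $\mathbb Q=\mathbb Q_{J,e}$. Let $F$ be the density of the law of $(\xi,\zeta)$ with
respect to $\mathrm{law}(\xi)\otimes\gamma_1$. Then
$d\P_{J,e,u}/d\mathbb Q=F(e\cdot X,u\cdot X)$ and $\int F(\xi,\cdot)\,d\gamma_1=1$.

The chain rule for relative entropy gives $\E\log F(\xi,\zeta)\le\mathcal K$, and hence
$\E(\log F(\xi,\zeta))_+\le2\mathcal K$. Put $L:=200\mathcal K$ and
$F_0:=F1_{\{F\le e^L\}}$. By Markov's inequality, $G_0:=\E_uF_0(e\cdot X,u\cdot X)$ is
within $1/100$ of the mixture density in $L^1(\mathbb Q)$. In particular,
$\E_{\mathbb Q}G_0\ge99/100$.

Let $u'$ be an independent copy of $u$. Under $\mathbb Q$, the processes $u\cdot X$ and
$u'\cdot X$ are independent of $e\cdot X$. They are jointly Gaussian, with law $\gamma_1$
and correlation $u\cdot u'$. Put $\varrho:=|u\cdot u'|$. Nelson's hypercontractive
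inequality \cite[Chapter 5]{J97} states that such a pair satisfies
$\E[\phi(u\cdot X)\phi(u'\cdot X)]\le\|\phi\|^2_{L^{1+\varrho}(\gamma_1)}$. We apply it
conditionally on $e\cdot X$, with $\phi=F_0(e\cdot X,\cdot)$. Since
$\int\phi^{1+\varrho}d\gamma_1\le e^{L\varrho}$, we obtain
\[
\E_{\mathbb Q}G_0^2\le\E\,e^{2L\varrho}.
\]
The variable $u\cdot u'$ is sub-Gaussian with variance parameter $1/N$. Hence the
right-hand side is at most $1+1/50$ when $c_0$ is small. It follows that
$\E_{\mathbb Q}(G_0-1)^2\le1/25$, and the total variation distance is at most
$\frac12(\frac15+\frac1{100})<\frac18$.
\end{proof}

\end{document}
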